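\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\NSf}{\operatorname{NS_{\mathrm f}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
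\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Slope stable bundles on Enriques surfaces]{Slope stable bundles on Enriques surfaces with arbitrary polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Chern classes of $\mu$-stable sheaves and of $\mu$-stable vector bundles on every Enriques surface. The polarization is any nef and big real class, and the characteristic is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an Enriques surface over an algebraically closed field $k$. Characteristic $2$ is allowed, so that $K_X$ may be trivial. For a general polarization and a primitive Mukai vector, it is known when Gieseker stable sheaves exist on $X$ (\cite{Kim2}, \cite{N}, \cite{Y1}, \cite{Y2}). Yoshioka \cite{Y3} solved the existence problem for $\mu$-stable sheaves under two hypotheses: the polarization is general, and the characteristic is not $2$. In this paper we remove both.

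Put $\NSf(X):=\NS(X)/\mathbb ZK_X$. A \emph{Mukai vector} is a triple $v=(r,\xi,\frac s2)$ with $\xi\in\NSf(X)$ and integers $r\equiv s \bmod 2$. The Mukai vector of a sheaf $E$ is $v(E):=(\rk E,c_1(E),\chi(E)-\frac12\rk E)$. The pairing
\[
\la (r,\xi,\tfrac s2),(r',\xi',\tfrac{s'}2)\ra:=(\xi,\xi')-\tfrac12(rs'+r's)
\]
is unimodular of signature $(2,10)$, and $\la v(E),v(F)\ra=-\chi(E,F)$. We set $v^2:=\la v,v\ra$ and $\ell(v):=\gcd(r,\xi,s)$, whether or not $v$ is primitive. A \emph{nodal cycle} is an effective divisor $D$ with $(D^2)=-2$ and $H^1(\cO_D)=0$.

\begin{defn}\label{defn:adm}
Let $v=(r,\xi,\frac s2)$ with $r>0$, and let $L\in\NS(X)$ be a lift of $\xi$. The pair $(v,L)$ is \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(i)] $v^2>0$ or $v^2=-1$.
\item[(ii)] $v^2=0$ and $\ell(v)=1$.
\item[(iii)] $v^2=0$, $\ell(v)=2$ and $L\equiv\frac r2K_X \bmod 2$.
\item[(iv)] $v^2=-2$ and $L\equiv D+\frac r2K_X \bmod 2$ for a nodal cycle $D$.
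\end{enumerate}
We call $v$ \emph{rigid} if $v^2<0$ and $(v,L)$ is admissible for some $L$.
\end{defn}

For a nef and big class $H\in\NS(X)\otimes\mathbb R$, the Mukai vectors having the same slope as $v$ form the lattice
\[
\Lambda_H(v):=\{(r',\xi',\tfrac{s'}2)\mid (r\xi'-r'\xi,H)=0\}.
\]
Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be an Enriques surface over an algebraically closed field and $H\in\NS(X)\otimes\mathbb R$ a nef and big class. Let $v=(r,\xi,\frac s2)$ be a Mukai vector with $r\geq2$, and $L\in\NS(X)$ a lift of $\xi$. Then the following are equivalent.
\begin{enumerate}
\item[(1)] There is a $\mu_H$-stable torsion free sheaf $E$ with $v(E)=v$ and $c_1(E)=L$.
\item[(2)] There is a $\mu_H$-stable locally free sheaf $E$ with $v(E)=v$ and $c_1(E)=L$.
\item[(3)] The pair $(v,L)$ is admissible, and
\begin{enumerate}
\item[(A)] $\la v,w\ra\geq0$ for every rigid $w\in\Lambda_H(v)$ with $\rk w<r$;
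\item[(B)] if $v^2>0$, then $\la v,u\ra\neq1$ for every $u\in\Lambda_H(v)$ with $u^2=0$, $\ell(u)=2$ and $0<\rk u<r$.
\end{enumerate}
\end{enumerate}
\end{thm}

Only finitely many $w$ and $u$ have to be tested (see \eqref{eq:finite}). If $H$ is general, these satisfy $c_1/\rk=\xi/r$. With $l=\gcd(r,\xi)$, one then finds the bounds $v^2\geq0$, $l^2$, $2l^2$ of \cite[Thm.~1.1]{Y3}. (For isotropic $v$, that theorem has to be read together with the restrictions (ii) and (iii), which come from \cite{Y1} and \cite[Prop.~2.6]{Y3}.) On a wall, (A) imposes further inequalities, and (B) is independent of (A) (Example \ref{ex:walls}). We also obtain a sharp bound which does not depend on $X$ or $H$.

\begin{cor}\label{cor:uniform}
Let $X$, $H$, $v$ and $L$ be as in Theorem \ref{thm:main}. If $v^2\geq r^2$, then there is a $\mu_H$-stable locally free sheaf $E$ with $v(E)=v$ and $c_1(E)=L$. If $\xi=0$, this inequality says $c_2(E)\geq r$, and it is also necessary.
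\end{cor}

Over $\mathbb C$, every K\"ahler class on $X$ is a real ample class. By \cite{UY}, the theorem therefore decides the existence of irreducible Hermitian--Einstein connections for every K\"ahler metric. Nef classes with $(H^2)=0$ are not treated here.

Let us mention the closest earlier work besides \cite{Y3}. Classes like those in (A) and (B) occur in the classification of totally semistable walls, due to Bayer and Macr\`i \cite{BM} for K3 surfaces and to Nuer and Yoshioka \cite{NY} for Enriques surfaces in characteristic $\neq2$. That classification concerns one wall at a time, hence a lattice of rank $2$, whereas $\Lambda_H(v)$ can have rank $11$. Non-general polarizations on K3 and abelian surfaces were studied by Zowislok \cite{Z}. The shape of (3) parallels Crawley-Boevey's criterion for simple modules over preprojective algebras \cite{CB1}.

The main point is that (3) implies (2), and we prove it in two steps. On a very general surface in characteristic $0$ we count filtrations, by adapting an estimate of Crawley-Boevey \cite[\S6]{CB2}. We then specialize to $X$. Stability can be lost in the limit, but the determinant line bundle of Le Potier and Li stays big. This forces the Jordan--H\"older factors of the limit sheaves to move in a large family, which (A) and (B) forbid unless the sheaves are $\mu_H$-stable. The second step needs dimension bounds that are valid in characteristic $2$, and we prove these in Section \ref{sect:dim}.

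\vspace{1pc}
{\it Notation.}
We write $K:=K_X$ and $\varrho:=(0,0,1)$, so that $\la v,-\varrho\ra=\rk v$. A \emph{bundle} is a locally free sheaf. We have $v^2\equiv\rk v \bmod 2$, and $\ell(v)\leq 2$ if $v$ is primitive. If $\ell(v)$ and $\ell(v')$ are even, then so is $\la v,v'\ra$. For a family of sheaves on $Y\times X$, we denote by $\pr$ the projection to $Y$.

``(Semi-)stable'' without $\mu$ refers to Gieseker stability. The stacks of stable, semi-stable and $\mu_H$-semi-stable sheaves are denoted by $\cM_H(v)^s$, $\cM_H(v)^{ss}$ and $\cM_H(v)^{\mu ss}$. The moduli schemes of the first two are $M_H(v)\subset\overline M_H(v)$. We write $\cM_H(v,L)^s$, etc., for the open and closed loci where $c_1=L$.

\subsection{Stabilities and walls}\label{subsect:walls}

Let $H$ be nef and big, and put $\mu_H:=(c_1,H)/\rk$. A torsion free sheaf $E$ is $\mu_H$-stable (resp.\ $\mu_H$-semi-stable) if $\mu_H(F)<\mu_H(E)$ (resp.\ $\leq$) for all $F\subset E$ with $0<\rk F<\rk E$. As $H$ is nef, it is enough to test saturated $F$.

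If $E$ is $\mu_H$-stable or stable, then every non-zero map from $E$ to $E$ or to $E(K)$ is an isomorphism. Hence
\begin{equation}\label{eq:ext}
0\leq\dim\Ext^1(E,E)\leq v(E)^2+2,
\end{equation}
and equality holds on the right if and only if $E\cong E(K)$. If $E$ is $\mu_H$-stable and $F$ is $\mu_H$-semi-stable of the same slope and of smaller rank, then
\begin{equation}\label{eq:hom}
\Hom(F,E)=\Hom(E,F(K))=0,\quad\text{and so}\quad\la v(E),v(F)\ra\geq0 .
\end{equation}

A $\mu_H$-semi-stable sheaf $E$ with $v(E)=v$ has a Jordan--H\"older filtration, whose factors $E_1,\dots,E_t$ are torsion free and $\mu_H$-stable of the same slope. The $E_i^{\vee\vee}$ are $\mu_H$-stable bundles, and their Mukai vectors $\beta_i\in\Lambda_H(v)$ satisfy
\begin{equation}\label{eq:JH}
v=\beta_1+\dots+\beta_t-n\varrho,\qquad n\geq0.
\end{equation}
The sheaf $E$ is a $\mu_H$-stable bundle if and only if $(t,n)=(1,0)$.

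Fix $v=(r,\xi,\frac s2)$ with $r>0$. For $x=(r',\xi',\frac{s'}2)$ put $D(x):=r\xi'-r'\xi$. Expanding $(rx-r'v)^2$, we get
\begin{equation}\label{eq:pairing}
2rr'\la v,x\ra=r'^2v^2+r^2x^2-(D(x)^2).
\end{equation}
Let $F$ be a saturated subsheaf of a $\mu_H$-semi-stable sheaf $E$, where $v(E)=v$, $\mu_H(F)=\mu_H(E)$ and $0<r'=\rk F<r$. For $x=v(F)$ we have
\[
\frac{v^2}r=\frac{x^2}{r'}+\frac{(v-x)^2}{r-r'}-\frac{(D(x)^2)}{rr'(r-r')} .
\]
By the Hodge index theorem and induction on the rank, this gives first $v^2\geq-2r^2$, and then
\[
-(D(x)^2)\leq c(v):=r^2(|v^2|+6r^2).
\]
It also shows that $x$ belongs to a finite set depending only on $v$ and $H$.

A \emph{wall} for $v$ is a hyperplane $D^\perp$ with $D\in\NSf(X)$ and $-c(v)\leq(D^2)<0$. Walls are locally finite in the positive cone. An ample divisor is \emph{general} if it lies on no wall. If $v^2\geq-2$ and $x$ violates (A) or (B), then \eqref{eq:pairing} gives
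\begin{equation}\label{eq:finite}
-(D(x)^2)\leq6r^2\leq c(v).
\end{equation}

\begin{lem}\label{lem:walls}
Let $H_1$ be a nef class whose ray is sufficiently close to that of $H$, and let $E$ be any torsion free sheaf with $v(E)=v$. If $E$ is $\mu_H$-stable, then it is $\mu_{H_1}$-stable. If $E$ is $\mu_{H_1}$-semi-stable, then it is $\mu_H$-semi-stable.
\end{lem}

\begin{proof}
Near $H$, the nef cone is cut out by finitely many $(-2)$-curves. So there are nef and big divisors $A_1,\dots,A_m$ spanning a cone $C$ which is a neighborhood of $H$ in the nef cone and which meets only walls through $H$. Let $H_1\in C$.

Let $F$ run over the saturated subsheaves of $E$ with $0<\rk F<r$, and put $D_F:=D(v(F))$. The vectors $((D_F,A_i))_i\in\mathbb Z^m$ are bounded above, so they have finitely many maximal elements. Thus $\varphi:=\max_F(D_F,\,\cdot\,)$ is the maximum of finitely many linear functions on $C$. If $H_2\in C$ and $\varphi(H_2)=(D_F,H_2)=0$, then $D_F$ is zero or defines a wall through $H_2$, and hence $(D_F,H)=0$. Applying this to the zero of $\varphi$ nearest to $H$ on the segment $[H,H_1]$, we exclude both $\varphi(H)<0\leq\varphi(H_1)$ and $\varphi(H)>0\geq\varphi(H_1)$.
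\end{proof}

From now on, $H'$ denotes an ample divisor which is general, and close to $H$ in the sense of Lemma \ref{lem:walls}, for the finitely many Mukai vectors under discussion. The $\mu_H$-stable sheaves form an open subset of $M_{H'}(v)$, because the complement is the image of finitely many relative Quot schemes. We denote by $N_H(v)\subset M_{H'}(v)$ the open subscheme of $\mu_H$-stable bundles. In particular, the conditions of Theorem \ref{thm:main} are not affected by an extension of the algebraically closed field $k$.

\subsection{Known results and lifting}

We use the following results of Yoshioka.

\begin{thm}\label{thm:known}
Let $v$ be a Mukai vector of positive rank and $H$ a general ample divisor.
\begin{enumerate}
\item[(1)] \textup{(\cite[Thm.~0.1]{Y2})} If $v$ is primitive, then $M_H(v,L)\neq\emptyset$ if and only if $(v,L)$ is admissible.
\item[(2)] \textup{(\cite[Appendix]{Y2})} If $v$ is primitive and $(v,L)$ is of type \textup{(iii)}, then $Y=M_H(v,L)$ is a smooth projective surface, and a universal family gives an equivalence $\mathbf D(X)\cong\mathbf D(Y)$.
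\item[(3)] \textup{(\cite[Lem.~2.4, Prop.~2.6]{Y3})} If $\operatorname{char}k=0$ and $(v,L)$ is of type \textup{(iii)}, then $\cM_H(v,L)^s$ is non-empty and smooth of dimension $1$.
\end{enumerate}
\end{thm}

We also need three standard facts on dimensions.
\begin{enumerate}
\item[(D1)] For any ample divisor $H$, every irreducible component of $\cM_H(v)^{\mu ss}$ has dimension at least $v^2$ \cite[Lem.~1.3]{Y3}.
\item[(D2)] For fixed sheaves $E_1$ and $E_2$, the extensions $0\to E_1\to E\to E_2\to0$ form the stack $[\Ext^1(E_2,E_1)/\Hom(E_2,E_1)]$. Its dimension is $\la v(E_1),v(E_2)\ra+\dim\Hom(E_1,E_2(K))$ (cf.\ \cite[Lem.~1.4]{Y3}).
\item[(D3)] The quotients of length $n$ of a bundle of rank $r$ form a scheme of dimension $n(r+1)$ \cite[Thm.~6.A.1]{HL}.
\end{enumerate}

We call an Enriques surface \emph{very general} if it is defined in characteristic $0$ and its K3 cover $\varpi:\widetilde X\to X$ satisfies $\varpi^*\Pic(X)=\Pic(\widetilde X)$. Such a surface has no $(-2)$-curve, so all its nef and big classes are ample.

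\begin{lem}\label{lem:lift}
After enlarging $k$, there are a complete discrete valuation ring $R$ with residue field $k$ and a smooth projective family $\cX\to\Spec R$ with special fiber $X$, whose geometric generic fiber $X_{\bar\eta}$ is very general. All line bundles on $X_{\bar\eta}$ come from $\cX$. The specialization map $\NS(X_{\bar\eta})\to\NS(X)$ is surjective and induces $\NSf(X_{\bar\eta})\cong\NSf(X)$.
\end{lem}

\begin{proof}
In positive characteristic, $X$ has a projective lifting to characteristic $0$ by \cite[Prop.~4.4, Thm.~4.10]{Lie}. In characteristic $0$, every Enriques surface is a specialization of a very general one, by the local Torelli theorem. So the point $[X]$ of a suitable Hilbert scheme of $\mathbb P^m_{\mathbb Z}$ is a specialization of a point representing a very general surface. We realize this specialization by a discrete valuation ring, which we then enlarge. The map on $\NSf$ is an isometric embedding between unimodular lattices of rank $10$, hence an isomorphism. Finally, the canonical class specializes to $K$.
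\end{proof}

We fix such a family and replace $R$ by a finite extension whenever necessary. Projective relative moduli schemes over $R$ exist by \cite{La}. We identify the Mukai lattices, and the walls, of the two fibers.

\section{The dimension of moduli spaces}\label{sect:dim}

In this section $v$ has positive rank and $H$ is a general ample divisor. In characteristic $\neq2$, the dimensions and the isotropic classes discussed here were determined in \cite[\S2]{Y3} by means of the K3 cover. Our arguments do not use the canonical cover of $X$.

\subsection{Primitive case}

\begin{prop}\label{prop:dim}
Assume that $v$ is primitive. Then $\dim M_H(v)\leq v^2+1$, unless $v^2=-2$, or $v^2=0$ and $\ell(v)=2$.
\end{prop}

\begin{proof}
The scheme $M:=M_H(v)$ is projective. It carries a universal family $\cE$, since the Mukai lattice is unimodular. Suppose that $v$ is not one of the exceptions and that the claim fails. By \eqref{eq:ext}, $M$ has a smooth connected component $Y$ of dimension $m:=v^2+2>0$, and $F\cong F(K)$ for all $F\in Y$.

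\emph{Step 1: $M=Y$.} We follow Kaledin, Lehn and Sorger \cite[Thm.~4.1]{KLS}. For $G\in M$, consider the perfect complex $C_G:=\mathbf R\Hom_{\pr}(G,\cE_{|Y\times X})$ on $Y$. By the Grothendieck--Riemann--Roch theorem, the degree of $c_m(C_G[1])$ does not depend on $G$. If $G\notin Y$, then $C_G[1]$ is a bundle of rank $m-2$, and this degree is $0$.

Now let $F\in Y$. Away from the point $F$, the complex $C_F[1]$ is a bundle. Near $F$, the complex $C_F$ has the form $\cO\to\cO^{\oplus m}\to\cO$, with differentials vanishing at $F$. Their linear parts are given by Yoneda multiplication with $T_FY=\Ext^1(F,F)$. By Serre duality, the entries of each differential therefore generate the maximal ideal.

Blow up $F$, and let $\Delta\cong\mathbb P^{m-1}$ be the exceptional divisor, with hyperplane class $h$. The pull-back of $C_F$ has $H^0=0$ and $H^2=\cO_\Delta$. Its $H^1$ has torsion subsheaf $\cO_\Delta(\Delta)$, with a locally free quotient $W$ of rank $m-2\geq0$. The restriction $W_{|\Delta}$ is the cohomology of a monad $\cO(-1)\to\cO^{\oplus m}\to\cO(1)$. So $c(W_{|\Delta})=(1-h^2)^{-1}$, and $c_{m-1}(W)=0$ forces $m$ to be even. The pull-back of $c(C_F[1])$ equals $c(W)(1-\Delta^2)$. Hence
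\[
\deg c_m(C_F[1])=-\deg\bigl(c_{m-2}(W)\Delta^2\bigr)=\deg h^{m-1}=1 .
\]
Thus $M=Y$.

The pair $(v,L)$ is admissible for every lift $L$ of $\xi$. If $K\neq0$, there are two lifts, so $M$ is disconnected by Theorem \ref{thm:known} (1). This is a contradiction.

\emph{Step 2: the case $K=0$.} Let $M_R$ be the relative moduli scheme for $\cX/R$, and denote its universal family again by $\cE$. By Theorem \ref{thm:known} (1) for $X_{\bar\eta}$ and by properness, we may assume that $M_R$ has two $R$-points whose determinants are $\cL$ and $\cL\otimes\omega_{\cX/R}$. Let $\pi$ be a uniformizer, and put $R_n:=R/\pi^n$ and $M_n:=M_R\otimes R_n$.

Suppose that $M_n$ is smooth over $R_n$, as is the case for $n=1$. Since $M$ is integral and projective, $H^0(\cO_{M_n})=R_n$. The Picard scheme of $\cX\otimes R_n$ is a disjoint union of Artinian schemes, so the determinant morphism on $M_n$ factors through $\Spec R_n$. Evaluating it at the two $R$-points, we find that
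\begin{enumerate}
\item[(a)] over $M_n$, $\det\cE$ is isomorphic to $\cL$ up to a line bundle from $M_n$;
\item[(b)] $\omega_{\cX/R}$ is trivial modulo $\pi^n$.
\end{enumerate}

Let $U\subset M_n$ be an affine open subscheme, $U_1:=U\otimes k$, and $U'$ a smooth lift of $U$ over $R_{n+1}$. The obstruction to extending $\cE$ from $U$ to $U'$ lies in $\Ext^2(\cE_{|U_1\times X},\cE_{|U_1\times X})$. The trace maps this group isomorphically onto $H^2(\cO_{U_1\times X})$, since $K=0$ and on each fiber it is dual to $k\cong\Hom(E,E)$. The trace sends the obstruction for $\cE$ to the obstruction for $\det\cE$ (\cite[\S4.5]{HL}, \cite{LO}), which vanishes by (a). So $U\hookrightarrow M_n$ extends to a morphism $U'\to M_{n+1}$, and this is an open immersion because $U'$ is flat over $R_{n+1}$. Thus $M_{n+1}$ is smooth over $R_{n+1}$.

By induction, (b) holds for all $n$. Hence $\omega_{\cX/R}$ is trivial. This is impossible, since $X_{\bar\eta}$ is an Enriques surface in characteristic $0$.
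\end{proof}

\subsection{Isotropic case}

Let $(v,L)$ be of type (iii). Then either $v$ is primitive, or $v=2u$ with $\ell(u)=1$. On each fiber of $\cX$, the class $\xi$ has exactly one lift satisfying (iii), and these two lifts correspond under specialization. Let $\cZ$ be the closure, in the stack of semi-stable sheaves on $\cX/R$, of the stack $\cM_H(v,L)^s$ of the generic fiber. Let $Z\subset\overline M_H(v,L)$ be the image of its special fiber $\cZ_k$.

\begin{prop}\label{prop:iso}
\begin{enumerate}
\item[(1)] $Z$ is non-empty of pure dimension $2$, and its properly semi-stable points form a subset of dimension at most $1$.
\item[(2)] If $G$ is a stable sheaf on $X$ with $v(G)=cv$ and $c\geq1$, then $c=1$ and $G\in Z$. In particular $c_1(G)=L$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Theorem \ref{thm:known} (3) and Langton's theorem \cite[Thm.~2.B.1]{HL}, $\cZ_k$ is non-empty. It has pure dimension $1$, since $\cZ$ is flat over $R$. A properly semi-stable sheaf can exist only if $v=2u$, and then it is an extension of two stable sheaves $E_1,E_2\in M_H(u)$. By Proposition \ref{prop:dim}, the pairs $(E_1,E_2)$ form a stack of dimension at most $0$. Those with $E_1\cong E_2(K)$ form a substack of dimension at most $-1$. So by (D2), the properly semi-stable sheaves form a stack of dimension at most $0$. Hence the stable sheaves are dense in $\cZ_k$, and (1) follows.

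(2) This is a variant of an argument of Mukai \cite{Mu}. By (1) and \eqref{eq:ext}, every stable $F\in Z$ satisfies $F\cong F(K)$. By Lemma \ref{lem:complete}, there is a family $\cF$ of members of $\cZ_k$ over an integral projective surface $Y$ such that $Y\to Z$ is generically finite. For a sheaf $E$ on $X$, put $C_E:=\mathbf R\Hom_{\pr}(E,\cF)$. Pushing $\cF$ forward to $X$, we see that $\chi(Y,C_E)$ is a linear function of $v(E)$.

Let $F$ be a general member of the family. Then $C_F$ has amplitude $[0,2]$. It is acyclic outside the set $\{y\mid\cF_y\cong F\}$, which consists of finitely many smooth points of $Y$. By the acyclicity lemma, $C_F[2]$ is a non-zero sheaf of finite length. So $\chi(Y,C_F)>0$, and hence $C_G\neq0$. As $\chi(G,\cF_y)=0$, there is for some $y$ a non-zero map $G\to\cF_y$ or $\cF_y\to G(K)$. Since $G$ is stable and $c\geq1$, this map is an isomorphism. In either case $G\cong\cF_y$.
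\end{proof}

\begin{cor}\label{cor:adm}
For any $v$ of positive rank, if $M_H(v,L)\neq\emptyset$, then $(v,L)$ is admissible.
\end{cor}

\begin{proof}
By \eqref{eq:ext} and Theorem \ref{thm:known} (1), we may assume that $v$ is isotropic and not primitive. Then $v':=2v/\ell(v)$ is a Mukai vector with $\ell(v')=2$, and we apply Proposition \ref{prop:iso} (2) to $v'$.
\end{proof}

\section{$\mu$-stability}

In this section $H$ is nef and big, $r=\rk v\geq2$ and $\Lambda:=\Lambda_H(v)$. The lattice $\Lambda$ is orthogonal to the vector $(0,rH,(\xi,H))$, whose square is positive. So it lies in a real space of signature $(1,10)$. If each of $x,y\in\Lambda$ either equals $-\varrho$, or has positive rank and non-negative square, then $x$ and $y$ lie in the same closed positive cone. Hence
\begin{equation}\label{eq:hodge}
\la x,y\ra\geq\sqrt{x^2y^2},\quad\text{with equality only if $x$ and $y$ are proportional.}
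\end{equation}

\subsection{Necessity and numerical estimates}

\begin{prop}\label{prop:nec}
In Theorem \ref{thm:main}, \textup{(1)} implies \textup{(3)}.
\end{prop}

\begin{proof}
Let $E$ be as in (1). It is $H'$-stable, so $(v,L)$ is admissible by Corollary \ref{cor:adm}. A rigid $w$ is the Mukai vector of an $H'$-stable sheaf, and this sheaf is $\mu_H$-semi-stable. So (A) follows from \eqref{eq:hom}.

Let $u$ be as in (B), and suppose that $\la v,u\ra=1$. Then $u$ is primitive. The members of the surface $Y=M_{H'}(u)$ are $\mu_H$-semi-stable. By \eqref{eq:hom}, the equivalence of Theorem \ref{thm:known} (2) takes $E$ to a shift of a line bundle on $Y$. Thus $v^2=-\chi(E,E)=-\chi(\cO_Y)$. Being derived equivalent to $X$, the surface $Y$ has a torsion canonical class, so $\chi(\cO_Y)\geq0$ by the classification of surfaces. Therefore $v^2\leq0$.
\end{proof}

By Corollary \ref{cor:adm}, the Mukai vector of a $\mu_H$-stable sheaf is rigid as soon as its square is negative.

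\begin{prop}\label{prop:rigid}
If $v^2<0$, then \textup{(3)} implies \textup{(2)} in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Take $E\in M_{H'}(v,L)$ and consider \eqref{eq:JH}. If $t=1$, then $v^2=\beta_1^2+2nr\geq-2+4n$, so $n=0$ and we are done.

Suppose that $t\geq2$. We show that $\la v,\beta_i\ra\geq0$ for all $i$, which contradicts $v^2<0$. For rigid $\beta_i$ this is (A). Let $\beta_i^2\geq0$. It suffices to check that $\la\beta_i,\beta_j\ra\geq0$ whenever $\beta_j\neq\beta_i$. If the ranks differ, we use \eqref{eq:hom}. If the ranks agree and the first Chern classes $\xi_i,\xi_j\in\NSf(X)$ differ, then
\[
2\la\beta_i,\beta_j\ra=\beta_i^2+\beta_j^2-((\xi_i-\xi_j)^2)\geq0-2+2=0 .
\]
Finally, a non-zero map between $\mu_H$-stable bundles with the same rank and the same $\xi$ is an isomorphism. So in the remaining case $\Hom$ and $\Ext^2$ between the two bundles vanish, and again $\la\beta_i,\beta_j\ra\geq0$.
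\end{proof}

\begin{lem}\label{lem:num}
Assume that $v^2\geq0$ and that \textup{(3)} holds. Let $v=\beta_1+\dots+\beta_t-n\varrho$, where the $\beta_i\in\Lambda$ are Mukai vectors of $\mu_H$-stable bundles, $n\geq0$ and $(t,n)\neq(1,0)$. Then all terms in
\begin{equation}\label{eq:sum}
v^2=nr+\sum_i\la v,\beta_i\ra
\end{equation}
are non-negative. Moreover:
\begin{enumerate}
\item[(1)] If $v^2>0$, then $\la v,\beta_i\ra\geq\beta_i^2+1$ and $\la v,\beta_i\ra\geq\dim N_H(\beta_i)$. If in addition $\beta_i^2=0$ and $\ell(\beta_i)$ is even, then $\la v,\beta_i\ra\geq2$.
\item[(2)] If $v^2=0$, then $n=0$. For each $i$, either $\beta_i$ is rigid and $\dim N_H(\beta_i)=0$, or $\beta_i=v/2$, $\ell(\beta_i)=1$ and $\dim N_H(\beta_i)\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $t=1$, then $\la v,\beta_1\ra=\beta_1^2+nr\geq\beta_1^2+2$ and $v^2>0$, so everything follows from \eqref{eq:ext}. Let $t\geq2$, so that $\rk\beta_i<r$. The terms of \eqref{eq:sum} are non-negative by (A) and \eqref{eq:hodge}.

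(1) Put $\beta:=\beta_i$. The inequality $\la v,\beta\ra\geq\beta^2+1$ is clear if $\beta^2<0$. If $\beta^2\geq0$, then $0<\la v,\beta\ra\leq v^2$, and \eqref{eq:hodge} gives
\[
\beta^2\leq\la v,\beta\ra^2/v^2\leq\la v,\beta\ra .
\]
Equality throughout would force $\beta=v$, so the inequality holds here too. If $\la v,\beta\ra\geq\beta^2+2$, the other claims follow from \eqref{eq:ext}. Otherwise $\la v-\beta,\beta\ra=1$. Then $\beta$ is primitive and $\beta^2\geq-1$, and (B) excludes the case $\beta^2=0$, $\ell(\beta)=2$. So $\dim N_H(\beta)\leq\beta^2+1$ by Proposition \ref{prop:dim}.

(2) All terms of \eqref{eq:sum} vanish. By \eqref{eq:hodge}, a non-rigid $\beta_i$ is proportional to $v$. Since $\ell(v)\leq2$, we get $\beta_i=v/2$ and $\ell(\beta_i)=1$. The dimension bounds follow from \eqref{eq:ext} and Proposition \ref{prop:dim}.
\end{proof}

For an admissible pair $(v,L)$ with $v^2\geq0$, we set
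\[
d(v):=\begin{cases}2&\text{if $(v,L)$ is of type (iii),}\\ v^2+1&\text{otherwise.}\end{cases}
\]

\subsection{The case of a very general surface}

In this subsection $X$ is very general and $H$ is any ample divisor.

\begin{prop}\label{prop:generic}
Assume that $v^2\geq0$ and that \textup{(3)} holds. Then $N_H(v)$ has an irreducible component of dimension at least $d(v)$ whose members satisfy $c_1=L$.
\end{prop}

Put $\epsilon(\beta):=1$ if $\beta^2=0$ and $\ell(\beta)$ is even, and $\epsilon(\beta):=0$ otherwise. Let $B$ be a $\mu_H$-stable bundle with $v(B)=\beta$. If $B\cong B(K)$, then $B=\varpi_*F$ for a $\mu$-stable bundle $F$ on $\widetilde X$ (cf.\ \cite{Kim1}). Since $X$ is very general, $\varpi^*\beta=2v(F)$. So $\ell(\beta)$ is even, $\beta^2=2v(F)^2\in4\mathbb Z$, and such bundles depend on at most $v(F)^2+2=\beta^2/2+2$ parameters. Together with \eqref{eq:ext}, this gives
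\begin{equation}\label{eq:dimN}
\beta^2\geq-1,\qquad\dim N_H(\beta)\leq\beta^2+1+\epsilon(\beta).
\end{equation}
If $\beta^2=-1$, then $B\not\cong B(K)$ and $\Ext^1(B,B)=\Ext^1(B,B(K))=0$.

To $E\in\cM_H(v,L)^{\mu ss}$ we attach a chain of $\mu_H$-semi-stable sheaves $E=E_0,E_1,E_2,\dots$ of the same slope. If $E_{j-1}\neq0$, choose a $\mu_H$-stable bundle $B\subset E_{j-1}^{\vee\vee}$ of this slope. Put
\[
S_j:=B^{\oplus a_j}\oplus B(K)^{\oplus b_j},\quad a_j:=\dim\Hom(B,E_{j-1}^{\vee\vee}),\quad b_j:=\dim\Hom(B(K),E_{j-1}^{\vee\vee}),
\]
except that $b_j:=0$ if $B\cong B(K)$. The kernel of the evaluation map $S_j\to E_{j-1}^{\vee\vee}$ is a sum of copies of $B$ and $B(K)$, so it is zero. We define $E_j$ by
\[
0\to S_j\to E_{j-1}^{\vee\vee}\to E_j\to0 .
\]
The sheaf $E_j$ is torsion free, because $S_j$ is locally free and has maximal slope.

Let $n_j$ be the length of $E_{j-1}^{\vee\vee}/E_{j-1}$, and put $n:=\sum_jn_j$. Let $B_1,\dots,B_q$ represent the bundles which occur, up to isomorphism and twisting by $K$. We may assume that the $j$-th step uses $B=B_{i(j)}$. Putting $\gamma_i:=v(B_i)$ and $m_i:=\sum_{i(j)=i}(a_j+b_j)$, we have
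\begin{equation}\label{eq:type}
v=\sum_im_i\gamma_i-n\varrho .
\end{equation}
The \emph{type} of the chain consists of the $\gamma_i$, $i(j)$, $a_j$, $b_j$, $n_j$ and the set of $i$ with $B_i\cong B_i(K)$. If $E$ is not a $\mu_H$-stable bundle, we call the type \emph{non-trivial}. In this case Lemma \ref{lem:num} applies to \eqref{eq:type}. By that lemma and \eqref{eq:pairing}, there are only finitely many types.

\begin{lem}\label{lem:count}
The locus $\cT\subset\cM_H(v,L)^{\mu ss}$ of sheaves having a chain of a given type satisfies
\[
2\dim\cT\leq v^2+2n+\sum_{\gamma_i^2\geq0}\bigl(\gamma_i^2+2\epsilon(\gamma_i)\bigr)-\sum_{\gamma_{i(j)}^2=-1}(a_j-b_j)^2 .
\]
\end{lem}

\begin{proof}
Put $e_j:=a_j^2+b_j^2=\dim\operatorname{Aut}(S_j)$ and $h_j:=\dim\Hom(S_j(K),E_j)$. After stratifying, we may assume that the $h_j$ are constant. First fix the bundles $B_i$. By (D2) and (D3), the passage from $E_j$ to $E_{j-1}$ adds at most
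\begin{multline*}
\la v(S_j),v(E_j)\ra+h_j-e_j+n_j(\rk E_{j-1}+1)\\
=\tfrac12\bigl(v(E_{j-1})^2-v(E_j)^2\bigr)+n_j-\bigl(\tfrac12v(S_j)^2+e_j-h_j\bigr)
\end{multline*}
to the dimension of the stack of chains. Summing over $j$ and letting the $B_i$ vary, we obtain
\[
\dim\cT\leq\tfrac12v^2+n+\sum_i\bigl(\dim N_H(\gamma_i)-Q_i\bigr),
\]
where
\[
Q_i:=\sum_{i(j)=i}\bigl(\tfrac12(a_j+b_j)^2\gamma_i^2+e_j-h_j\bigr).
\]

Suppose that $\gamma_i^2\geq0$. Let $i(j)=i$, and let $j'>j$ be the next index with $i(j')=i$. Let $B$ be $B_i$ or $B_i(K)$. Since $\Hom(B,S_l)=0$ for $j<l<j'$, we have an injection
\[
\Hom(B,E_j)\hookrightarrow\Hom(B,E_{j'-1}^{\vee\vee})=\Hom(B,S_{j'}).
\]
So $h_j\leq\dim\Hom(S_j(K),S_{j'})\leq\frac12(e_j+e_{j'})$. In the same way, $h_j=0$ if there is no such $j'$. Hence $\sum_{i(j)=i}(e_j-h_j)$ is at least the mean of the first and the last $e_j$ in this sum, and $Q_i\geq\frac12\gamma_i^2+1$.

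Suppose that $\gamma_i^2=-1$ and $i(j)=i$. For $B$ as above, $\Hom(B,S_j)=\Hom(B,E_{j-1}^{\vee\vee})$ and $\Ext^1(B,S_j)=0$. So $h_j=0$, and $Q_i=\frac12\sum_{i(j)=i}(a_j-b_j)^2$. The claim now follows from \eqref{eq:dimN}.
\end{proof}

\begin{lem}\label{lem:equality}
Assume that $v^2>0$ and that \textup{(3)} holds. If a non-trivial type has $\dim\cT\geq v^2$, then
\[
v=2w+2u,\qquad w^2=-1,\quad u^2=0,\quad\la w,u\ra=1,
\]
and one of the $S_j$ is $W\oplus W(K)$ with $v(W)=w$. Either $u=-\varrho$, $n=2$ and there is no other step, or $n=0$ and there are two other steps, given by non-isomorphic $\mu_H$-stable bundles $U_1,U_2$ with Mukai vector $u$. The pair $(w,u)$ is the same for all such types.
\end{lem}

\begin{proof}
By Lemma \ref{lem:count} and \eqref{eq:sum}, $2(v^2-\dim\cT)$ is at least
\begin{multline*}
n(r-2)+\sum_{\gamma_i^2\geq0}\bigl(m_i\la v,\gamma_i\ra-\gamma_i^2-2\epsilon(\gamma_i)\bigr)\\
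+\sum_{\gamma_i^2=-1}m_i\la v,\gamma_i\ra+\sum_{\gamma_{i(j)}^2=-1}(a_j-b_j)^2 .
\end{multline*}
All terms are non-negative by Lemma \ref{lem:num}, so all of them vanish. For $\gamma_i^2\geq0$, this means $\epsilon(\gamma_i)=1$, $m_i=1$ and $\la v,\gamma_i\ra=2$. Let $u_1,\dots,u_p$ be these $\gamma_i$ together with $n$ copies of $-\varrho$, and write $w_i$ for the remaining $\gamma_i$. Then
\[
v=\sum_\nu u_\nu+\sum_i2c_iw_i,\qquad\la v,u_\nu\ra=2,\quad\la v,w_i\ra=0,\quad c_i\in\mathbb Z_{>0}.
\]
The numbers $\la u_\nu,u_{\nu'}\ra$ are even and non-negative, and by \eqref{eq:hodge} they vanish only if $u_\nu=u_{\nu'}$. Since $\Hom$ and $\Ext^2$ vanish between different $B_i$, we have $\la u_\nu,w_i\ra\geq0$, and $\la w_i,w_{i'}\ra\geq0$ for $i\neq i'$. The lattice $v^\perp\cap\Lambda$ is negative definite, so $(w_i+w_{i'})^2<0$ and thus $\la w_i,w_{i'}\ra=0$. Therefore
\begin{equation}\label{eq:two}
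2c_i=\sum_\nu\la u_\nu,w_i\ra,\qquad 2=\sum_{\nu'}\la u_{\nu'},u_\nu\ra+\sum_i2c_i\la w_i,u_\nu\ra .
\end{equation}

Suppose that there is no $w_i$. Then for each $\nu$ there is exactly one $\nu'$ with $u_{\nu'}\neq u_\nu$. So $p=2$ and $\la u_1,u_2\ra=2$. The vector $w:=(u_1-u_2)/2$ has the form $(r',\xi',\frac{s'}2)$ with $r'$, $\xi'$, $s'$ integral. As $w^2=-1$, both $r'$ and $s'$ are odd, and $w$ is a Mukai vector. We may assume that $r'>0$. Then $u_1$ is the Mukai vector of a $\mu_H$-stable bundle, $\rk w<\rk u_1$ and $\la u_1,w\ra=-1$. This contradicts Proposition \ref{prop:nec}.

So there is some $w_i=:w$. By \eqref{eq:two}, some $u:=u_\nu$ has $\la w,u\ra>0$. The second equation of \eqref{eq:two} then shows that $c_i=\la w,u\ra=1$, that all $u_{\nu'}$ equal $u$, and that any other $w_{i'}$ is orthogonal to $u$. By the first equation, there is no other $w_{i'}$, and $p=2$. This gives the stated description.

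If $(w',u')$ comes from another such type, then $1=\la v/2,u\ra=\la w',u\ra+\la u',u\ra$. Both terms are non-negative and the second is even. Hence $\la u',u\ra=0$, which gives $u'=u$ and $w'=w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Put $\cM:=\cM_H(v,L)^{\mu ss}$. It suffices to find an irreducible component of $\cM$ of dimension at least $d(v)-1$ which is not contained in the closure of $\cT$ for any non-trivial type.

Let $v^2=0$ and $\ell(v)=1$. Then $\cM\neq\emptyset$ by Theorem \ref{thm:known} (1). For a non-trivial type, Lemma \ref{lem:num} (2) gives $n=0$ and $\gamma_i^2=-1$ for all $i$. As $v$ is primitive, $a_j\neq b_j$ for some $j$. So $\dim\cT<0$ by Lemma \ref{lem:count}, and we conclude by (D1).

Let $v^2=0$ and $\ell(v)=2$. Then $\dim\cM\geq1$ by Theorem \ref{thm:known} (3), while $\dim\cT\leq0$ for every non-trivial type by Lemmas \ref{lem:num} (2) and \ref{lem:count}.

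Let $v^2>0$, and write $v=mv_0$ with $v_0$ primitive. Both determinants occur in $M_{H'}(v_0)$, so a suitable direct sum shows that $\cM\neq\emptyset$. By (D1) we are done, unless there is a type as in Lemma \ref{lem:equality}. In that case it is enough to construct one $E\in\cM$ outside the closures of the loci $\cT$ of all such types. We take $W$ and $U_1,U_2$ from one chain of such a type.

If $u=-\varrho$, then $W$ is a line bundle, and these closures contain no locally free sheaf. Let $P\subset X$ consist of two points. As in \cite[Lem.~3.8]{Y3}, the Serre construction gives a locally free extension
\[
0\to W\to E\to I_P\otimes W(K)\to0,
\]
because $P$ has the Cayley--Bacharach property for $\cO_X$. This $E$ belongs to $\cM$.

Now let $\rk u>0$, so that $r>2$. Looking at $S_1$, we see that the loci in question lie in the closed set of sheaves which have a subsheaf with Mukai vector $u$ or $2w$. The spaces $\Ext^1(U_\nu,W)$ and $\Ext^1(W(K),U_\nu)$ are $1$-dimensional and Serre dual to each other. Take an extension
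\[
0\to W\to E'\to U_1\oplus U_2\to0
\]
both of whose components are non-zero. The connecting map
\[
\Ext^1(W(K),U_1)\oplus\Ext^1(W(K),U_2)\to\Ext^2(W(K),W)\cong k
\]
has a non-zero kernel. So there is a non-split extension $0\to E'\to E\to W(K)\to0$. The sheaf $E$ belongs to $\cM$, and by construction
\begin{equation}\label{eq:nosub}
\Hom(U_1,E)=\Hom(U_2,E)=\Hom(W(K),E)=0 .
\end{equation}

Suppose that $F\subset E$ has $v(F)\in\{u,2w\}$. The double duals of the factors of a Jordan--H\"older filtration of $E$ are unique up to order, and their Mukai vectors add up to $v$. So the factors of every such filtration are $W$, $U_1$, $U_2$ and $W(K)$. The saturation of $F$ is an extension of some of them, whence $v(F)=aw+bu-c\varrho$ with $a,b,c\geq0$. From $2\geq\la v,v(F)\ra=2b+cr$ we get $c=0$. Thus $F$ is isomorphic to $U_1$, $U_2$ or $W\oplus W(K)$, contrary to \eqref{eq:nosub}.
\end{proof}

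\subsection{General cases}

Let $X$ be arbitrary again, and let $H$ be a nef and big divisor. Choose a class $x$ in the Grothendieck group of $\cX$ whose restrictions to the fibers have rank $0$, first Chern class $-rH$ and Euler characteristic $(\xi,H)$. Then $\chi(E\otimes x)=0$ whenever $v(E)\in\Lambda$. For a family $\cF$ of sheaves, we set
\[
\lambda(\cF):=\det\mathbf R\pr_*(\cF\otimes x).
\]
We use the following theorem of Le Potier and Li (\cite{Li}, \cite[\S8.2]{HL}). In characteristic $0$, let $H$ be ample and $\cF$ a flat family of $\mu_H$-semi-stable sheaves with Mukai vector $v$ and fixed determinant. Then a power of $\lambda(\cF)$ is globally generated, and the morphism it defines separates points at which $\cF$ gives non-isomorphic $\mu_H$-stable bundles.

The next lemma goes in the opposite direction. It holds in every characteristic, and $H$ need not be ample.

\begin{lem}\label{lem:big}
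Let $\cF$ be a flat family of $\mu_H$-semi-stable sheaves with Mukai vector $v$ over an integral projective variety $Y$, and assume that $\lambda(\cF)$ is big. Choose a Jordan--H\"older filtration of the geometric generic member, with invariants \eqref{eq:JH}. Spread it out over a variety $Y^0$ which is dominant and quasi-finite over $Y$. Then, after shrinking $Y^0$, the morphism
\[
f:Y^0\to N_H(\beta_1)\times\dots\times N_H(\beta_t)\times S^nX,
\]
given by the double duals $E_i^{\vee\vee}$ of the factors and by the $0$-cycle of $\bigoplus_iE_i^{\vee\vee}/E_i$, is generically finite.
\end{lem}

\begin{proof}
Otherwise a curve contracted by $f$ passes through a general point of $Y^0$. Let $C$ be its smooth projective model and $\cF_C$ the pull-back of $\cF$ to $C\times X$. Since $\lambda(\cF)$ is big, $\deg\lambda(\cF_C)>0$.

By saturation, the filtration over the generic point of $C$ extends to a filtration $\cF_1\subset\dots\subset\cF_t=\cF_C$ whose factors $\cG_i$ are torsion free, hence flat over $C$. For every $c\in C$, the fiber $\cF_{i,c}$ is a subsheaf of $\cF_c$ of the same slope, so it is $\mu_H$-semi-stable. For general $c$, the double dual of $\cG_{i,c}$ is a fixed $\mu_H$-stable bundle $B_i$, and $\Hom(\cG_{i,c},B_i)=k$. Therefore $\pr_*\mathcal Hom(\cG_i,\cO_C\boxtimes B_i)$ is a line bundle $P_i^{-1}$ on $C$. The evaluation map
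\[
\psi:\cG_i\to P_i\boxtimes B_i
\]
is injective, and it is non-zero on every fiber.

The image of $\psi_c$ is a quotient of $\cF_{i,c}$ and a subsheaf of $B_i$. So it has the same rank and slope as $B_i$. As $H$ is nef, $\coker\psi_c$ is supported on points and on curves orthogonal to $H$. For general $c$ it is supported in a fixed finite subset of $X$, because $f$ is constant on the curve. Hence $\coker\psi$ has dimension at most $1$, and its $1$-cycle $\Gamma$ satisfies $(\Gamma,H)=0$. By the Grothendieck--Riemann--Roch theorem,
\[
\deg\lambda(\cG_i)=\chi(B_i\otimes x)\deg P_i+r(\Gamma,H)=0 .
\]
Summing over $i$, we get $\deg\lambda(\cF_C)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1). By Propositions \ref{prop:nec} and \ref{prop:rigid}, it remains to deduce (2) from (3) when $v^2\geq0$.

We first reduce to the case where $H$ is a divisor. Let $H_1$ be a rational class close to $H$ in the smallest rational subspace containing $H$. Every integral class orthogonal to $H$ is orthogonal to $H_1$, so $H_1$ is nef and big. By \eqref{eq:finite}, a vector violating (A) or (B) for $H_1$ does so for $H$. Thus (3) holds for $H_1$. A $\mu_{H_1}$-stable sheaf with Mukai vector $v$ is $\mu_H$-semi-stable by Lemma \ref{lem:walls}. It is then $\mu_H$-stable, because equality of $H$-slopes implies equality of $H_1$-slopes. So we may replace $H$ by a multiple of $H_1$.

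On $X_{\bar\eta}$ the class $H$ is ample and every rigid vector has square $-1$. So (A) and (B) hold there. Moreover $L$ is the specialization of a class $\cL$ such that $(v,\cL)$ is admissible. By Proposition \ref{prop:generic}, $X_{\bar\eta}$ carries a family of $\mu_H$-stable bundles with invariants $(v,\cL)$, whose base has dimension $d(v)$ and whose classifying map is generically finite. These bundles are $H'$-stable. By Lemma \ref{lem:complete}, the family extends birationally to a flat family $\cF$ of $H'$-semi-stable sheaves over an integral scheme $\cY$ which is flat and projective over $R$. All members of $\cF$ are $\mu_H$-semi-stable, and those on $X$ have $c_1=L$.

By the theorem of Le Potier and Li, $\lambda:=\lambda(\cF)$ is big on the generic fiber of $\cY$. By semicontinuity, $h^0(\cY_k,\lambda^{\otimes m})$ grows like $m^{d(v)}$. The structure sheaf of $\cY_k$ is a successive extension of ideal sheaves on integral subschemes. So $\lambda$ is big on some reduced irreducible component $Y$ of $\cY_k$, and $\dim Y=d(v)$. Lemma \ref{lem:big}, applied to $Y$, gives
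\begin{equation}\label{eq:final}
d(v)\leq2n+\sum_i\dim N_H(\beta_i).
\end{equation}
If $(t,n)=(1,0)$, then a general member over $Y$ is a $\mu_H$-stable bundle, as required. Suppose that $(t,n)\neq(1,0)$.

If $v^2>0$, then by Lemma \ref{lem:num} (1) the right hand side of \eqref{eq:final} is at most
\[
nr+\sum_i\la v,\beta_i\ra=v^2<d(v),
\]
which is absurd.

If $v^2=0$, then by Lemma \ref{lem:num} (2) the inequality \eqref{eq:final} can hold only if $(v,L)$ is of type (iii), $t=2$ and $\beta_1=\beta_2=v/2$. A general member over $Y$ is then properly $H'$-semi-stable, and its stable factors are the two bundles recorded by $f$. As $f$ is generically finite, the image of $Y$ in $\overline M_{H'}(v)$ is a surface of properly semi-stable points. On the other hand, $\cY$ maps to the stack $\cZ$ of Section \ref{sect:dim}, formed with respect to $H'$. So this surface lies in $Z$, which contradicts Proposition \ref{prop:iso} (1).
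\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Let $v^2\geq r^2$. A rigid vector $w$ satisfies $(\rk w)^2+w^2\geq0$, so (A) follows from \eqref{eq:pairing}. If $u$ is as in (B) and $\la v,u\ra=1$, then \eqref{eq:pairing} gives $v^2\leq2r/\rk u\leq r$, which is false. So (B) holds as well. If $\xi=0$, then $v=(r,0,\frac r2-c_2)$, $v^2=r(2c_2-r)$ and $\la v,v(\cO_X)\ra=c_2-r$. So the last claim follows from (A).
\end{proof}

\begin{ex}\label{ex:walls}
Let $X$ be unnodal. In both cases below, $v^2>0$ and $\gcd(r,\xi)=1$. So $\mu$-stable bundles exist for a general polarization.

(1) Let $(D^2)=-2$ and $v=(3,D,-\frac12)$. Then $v^2=1$ and $\la v,v(\cO_X)\ra=-1$. So (A) fails for every ample $H$ orthogonal to $D$.

(2) Let $(D^2)=-6$, and let $H$ be a real ample class with $H^\perp\cap\NSf(X)=\mathbb ZD$. Put
\[
u:=(4,2D,-3),\qquad v_m:=v(\cO_X)+mu\quad(m\geq1).
\]
Then $u^2=0$, $\ell(u)=2$, $v_m^2=2m-1$ and $\la v_m,u\ra=1$. So (B) fails, and there is no $\mu_H$-stable sheaf with Mukai vector $v_m$.

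Nevertheless (A) holds. Indeed, a rigid vector of $\Lambda_H(v_m)$ has the form $w=(r',jD,\frac{s'}2)$ with $r's'=1-6j^2$. Thus $r'$ is odd, and
\[
r'\la u,w\ra=3(r'-2j)^2-2>0,\qquad 2r'\la v_1,w\ra=(5r'^2-24r'j+30j^2)-5 .
\]
For $r'=1$ the last expression is $6j(5j-4)\geq0$. For $r'\geq3$ it exceeds $-2r'$, since the quadratic form in parentheses is positive definite. So the integer $\la v_1,w\ra$ is non-negative, and hence so is $\la v_m,w\ra$.
\end{ex}

\section{Appendix: complete families}

When $v$ is not primitive, $\overline M_H(v)$ need not carry a family of sheaves. We get around this with stable pairs in the sense of Le Potier and of Joyce and Song \cite{JS}. We include the proof because we need it in mixed characteristic. Let $S$ be $\Spec k$ or $\Spec R$, and let $H$ be an ample divisor.

\begin{lem}\label{lem:complete}
Let $T$ be a variety over the function field of $S$, carrying a flat family of stable sheaves with Mukai vector $v$ of positive rank. Then there is a flat family of semi-stable sheaves over an integral scheme $\cY$, flat and projective over $S$, such that the generic fiber of $\cY$ is birational to $T$ compatibly with the families.
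\end{lem}

\begin{proof}
The semi-stable sheaves with the same reduced Hilbert polynomial as $v$, together with $0$, form an abelian category of finite length. The word ``subobject'' refers to this category. Fix $m$ such that all semi-stable sheaves with Mukai vector $v$ are $m$-regular. Call a pair $(E,\sigma)$, with $E\in\cM_H(v)^{ss}$ and $\sigma:\cO(-mH)\to E$, \emph{stable} if $\sigma$ factors through no proper subobject of $E$. This is an open condition, by the properness of Quot schemes. If $(E,\sigma)$ is stable, then a morphism from $E$ in our category which kills $\sigma$ is zero. So stable pairs have trivial automorphism group schemes, and they form an algebraic space $P$ of finite type over $S$.

We check the valuative criterion of properness for $P$, over a complete discrete valuation ring with uniformizer $\pi$. A bar denotes reduction modulo $\pi$.

Let $E$ and $E'$ be two stable models of the same pair, and let $a$ be minimal with $\pi^aE\subset E'$. If $a>0$, we get a non-zero map $\bar E\to\bar E'$ killing $\bar\sigma$, which is impossible. So $E\subset E'$, and $E=E'$ by symmetry.

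For existence, Langton's theorem gives a model $E^0$ with $\bar E^0$ semi-stable. After multiplying $E^0$ by a power of $\pi^{-1}$, we may assume that $\sigma$ maps to $E^0$. Given $E^j$, let $F_j\subset\bar E^j$ be the smallest subobject through which $\bar\sigma$ factors. Put $G_j:=\bar E^j/F_j$ and $E^{j+1}:=\ker(E^j\to G_j)$. Then $\sigma$ maps to $E^{j+1}$, and there is an exact sequence
\[
0\to G_j\to\bar E^{j+1}\to F_j\to0 .
\]
So $\bar E^{j+1}$ is semi-stable, and $F_{j+1}\to F_j$ is surjective by minimality. If some $G_j$ is zero, we have found a stable model.

Otherwise the ranks of the $F_j$ become constant. After renumbering, $F_{j+1}\cong F_j$ and $G_{j+1}\cong G_j$ for all $j\geq0$. Then $E^0/E^j$ is killed by $\pi^j$, its reduction is $G_0$, and its Hilbert polynomial is $j$ times that of $G_0$. Hence it is flat modulo $\pi^j$. By the Grothendieck existence theorem, these quotients come from a flat quotient of $E^0$ which kills $\sigma$ and has special fiber $G_0$. This contradicts the stability of the generic pair. So $P$ is proper.

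A stable sheaf together with any $\sigma\neq0$ is a stable pair. So the given family defines a rational map from $T$ to $P$. Take the closure of its graph in $\overline T\times_SP$, where $\overline T$ is a projective model over $S$ of an affine open subset of $T$. Chow's lemma for algebraic spaces, applied to this closure, gives $\cY$.
\end{proof}

\end{document}
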